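\documentclass[aps,pra,amssymb,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\d{\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}

\title{Polynomial tomographic maps and their star-products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the classical and quantum tomograms obtained by displacing a polynomial Hamiltonian of arbitrary degree, with an arbitrary window function. For one mode we find all the invertible ones: the ideal tomogram is invertible exactly when the Hamiltonian is not a function of a single quadrature, and only Hamiltonians of the form $ap+b(q)$ are sensitive to the window. For any number of modes, a generic Hamiltonian of even degree is invertible with every window, whereas the general quantum problem is undecidable. We construct a quantizer and a star-product kernel for every invertible scheme.
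\end{abstract}

\maketitle

\section{Introduction}

A tomogram encodes a classical or quantum state in a family of probability distributions. The basic example is the Radon transform of the Wigner function, whose marginals are taken along straight lines \cite{BB,VR}. Tomograms are also symbols of operators, and their star-product is fixed by a dequantizer and a quantizer \cite{MMM}.

Lines were replaced by displaced quadrics in \cite{curved}, window functions were introduced in \cite{thick}, and quantum versions were considered in \cite{qmaps}. Asorey, Facchi, Man'ko, Marmo, Pascazio and Sudarshan \cite{source} showed that a classical transform with a known inverse yields a star-product through the Weyl map, and computed the kernel for circles. Strakhov and Man'ko \cite{SM} found the dependence of that kernel on $\hbar$ and noted that its symbols can be negative. True probabilities are given by the spectral measure of the displaced Hamiltonian, as in photon-number tomography \cite{WV,BW,MTM}. The completeness criterion for displacements of one trace-class operator \cite{Werner,KLSW} covers Hamiltonians with an exponentially localized bound state that the detector can resolve. To our knowledge, it has not been determined which polynomials of higher degree give an invertible transform, and this inverse is the input required in \cite{source}.

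Here we remove the restriction to quadrics. For one mode we solve the problem for every real polynomial and every window, both for the symbols of \cite{source} and for the spectral probabilities, with no assumption of bound states or of essential self-adjointness. For several modes we prove invertibility for generic Hamiltonians of even degree, and show that no decidable criterion covers all quantum cases. Whenever the transform is invertible we construct its quantizer and star-product kernel.

Section II sets up the scheme and reduces invertibility to a support condition. Section III contains the one-mode classification, and Sec.~IV treats several modes. The kernels are constructed in Sec.~V, and Sec.~VI collects the conclusions.

\section{General scheme of polynomial tomograms}

Consider $n$ modes, with $z=(q,p)\in\R^{2n}$ and $[\hat z_a,\hat z_b]=\ii J_{ab}$. We write $\Op$ for the Weyl map, $W(\xi)=\e^{\ii\xi\cdot\hat z}$ and $T_\mu=W(J\mu)$, so that $T_\mu\Op(v)T_\mu^\dagger=\Op(v(\cdot-\mu))$. The Wigner function $f_A$ of an operator $A$ is normalized so that
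\begin{equation}
\chi_A(\xi)=\tr AW(\xi)=\int f_A(z)\,\e^{\ii\xi\cdot z}\,\d z .
\end{equation}
We call $A$ a Schwartz operator if $f_A$ lies in the Schwartz space $\cS$. These operators form an algebra that is dense in the trace class, and the product and the trace norm $\|\cdot\|_1$ are continuous in the Schwartz topology \cite{KKW}.

Let $P$ be a real polynomial of degree $d$, with leading homogeneous part $P_d$. A window is any probability measure $\Xi$ on $\R$, and $\Xi=\delta$ is the ideal one. With $x=(X,\mu)$, the \emph{classical} tomogram of a finite measure $f$ is
\begin{equation}
w_f(x)=\int f(z)\,\Xi\big(X-P(z-\mu)\big)\,\d z .
\label{cl}
\end{equation}
The symbols of \cite{source} are obtained by taking $f=f_A$, so our classical results also apply to that \emph{Weyl picture}, on Schwartz operators. The \emph{quantum} tomogram of a trace-class operator is
\begin{equation}
w_A(x)=\tr A\,U(x),\quad U(x)=T_\mu\,\Xi(X-H)\,T_\mu^\dagger .
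\label{qu}
\end{equation}
Both are finite measures in $X$, and are probability measures for states.

The operator $\Op(P)$ on $\cS$ may have many self-adjoint extensions, or none \cite{Fischer}. We let $H$ be any self-adjoint extension, acting in $L^2(\R^n)$ or in a larger Hilbert space, and read functions of $H$ as their compressions to $L^2(\R^n)$. Such an $H$ always exists by Naimark's theorem \cite{AG}, and our results hold for every choice. The compression $V_t$ of $\e^{\ii tH}$ is a strongly continuous family of contractions with $V_0=1$, $V_{-t}=V_t^\dagger$ and
\begin{equation}
-\ii\partial_tV_t\psi=V_t\Op(P)\psi,\qquad\psi\in\cS .
\label{schr}
\end{equation}
If a unitary group $U_t$ preserves $\cS$ and is generated there by $\Op(P)$, then $V_t=U_t$, because $V_\sigma U_{t-\sigma}\psi$ is independent of $\sigma$.

We call a scheme \emph{complete} if the map (\ref{cl}) or (\ref{qu}) is injective. To treat both cases together, let $A$ stand for $f$ in the classical one. Let $v_t=\e^{\ii tP}$ classically and $\Op(v_t)=V_t$ in the quantum case, and write
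\begin{equation}
v_t(z)=\int F_t(\xi)\,\e^{\ii\xi\cdot z}\,\d\xi .
\end{equation}
The same transform of the symbol of any bounded operator $M$ is denoted by $F[M]$, so that $\langle F[M],\chi_A\rangle=\tr AM$ for Schwartz $A$. The tempered distribution $F_t$ is continuous in $t$. For Schwartz $A$ one has
\begin{equation}
\int\e^{\ii tX}w_A(X,\mu)\,\d X=\tilde\Xi(t)\,\langle F_t,\chi_A\,\e^{-\ii\xi\cdot\mu}\rangle ,
\label{four}
\end{equation}
where $\tilde\Xi(t)=\int\e^{\ii tY}\Xi(\d Y)$. The set $I=\{t:\tilde\Xi(t)\neq0\}$ is symmetric and contains an interval $(-t_0,t_0)$. Define
\begin{equation}
\Sigma=\overline{\bigcup_{t\in I}\supp F_t}.
\end{equation}
This set contains the origin and is symmetric, since $F_{-t}(\xi)=\overline{F_t(-\xi)}$.

\medskip\noindent
\textbf{Result 1.} \emph{A scheme is complete if and only if $\Sigma=\R^{2n}$.}
\medskip

This is a Wiener-type criterion of the kind given in \cite{Werner,KLSW,LS}. We derive it in a constructive form that will provide the quantizer.

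Suppose first that $\Sigma\neq\R^{2n}$. By (\ref{four}), a Schwartz operator with $\chi_A\in C_c^\infty(\R^{2n}\setminus\Sigma)$ has zero tomogram. We can choose it nonzero and self-adjoint, and it is traceless. Its normalized positive and negative parts are then two different states with the same tomogram.

Conversely, let $t\in I$, $\xi_0\in\supp F_t$ and $0<\epsilon\le1$. Choose a test function $\varphi(\xi)=\int\check\varphi(\mu)\e^{-\ii\xi\cdot\mu}\d\mu$, supported within distance $\epsilon$ of $\xi_0$, with $\varphi F_t\neq0$. Put
\begin{equation}
(\check\varphi*v_t)(z)=\e^{\ii\xi_0\cdot z}\beta(z).
\end{equation}
The function $\beta$ is nonzero, and its Fourier transform is supported in the ball of radius $\epsilon$. It is also bounded. In the quantum case this is because the left-hand side is the trace of $V_t$ against displacements of a fixed Schwartz operator.

Multiplying $\varphi$ by a constant and a plane wave rescales and translates $\beta$, so we may assume $\beta(0)=1$ and $\sup|\beta|\le2$. Bernstein's inequality then gives $|\partial^\alpha\beta|\le2\epsilon^{|\alpha|}$ and $|\beta(z)-1|\le2\epsilon|z|$. For
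\begin{equation}
\ell(x)=\e^{\ii tX}\check\varphi(\mu)/\tilde\Xi(t)
\label{l1}
\end{equation}
we have $\int\ell w_A\,\d x=\int f_A\e^{\ii\xi_0\cdot z}\beta\,\d z$, and therefore
\begin{equation}
\Big|\int\ell\,w_A\,\d x-\chi_A(\xi_0)\Big|\le2\epsilon\int|z|\,|f_A(z)|\,\d z
\label{err1}
\end{equation}
for Schwartz $A$.

The operators $\Op(\e^{\ii\xi_0\cdot z}\beta)$ are bounded uniformly in $\epsilon$, by the Calder\'on--Vaillancourt theorem \cite{Folland}. By density, the left-hand side of (\ref{err1}) tends to zero for every trace-class $A$. For finite measures the same follows by dominated convergence. Thus $w_A$ determines the continuous function $\chi_A$ on $\Sigma$, which proves Result 1.

Part of $\Sigma$ can be read off from $P_d$, by a large displacement. This is the analogue of the strong local oscillator of homodyne detection \cite{KL}, and of the localization of a polynomial at infinity \cite[Sec.~10.2]{Horm}. Let $d\ge2$, $\eta\in\R^{2n}$ and $\omega=\nabla P_d(\eta)$. For $R\ge1$, Taylor's formula gives
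\begin{equation}
\frac{P(z+R\eta)-P(R\eta)}{R^{d-1}}=\omega\cdot z+\frac{r_R(z)}{R},
\label{taylor}
\end{equation}
where $r_R$ has degree at most $d$ and bounded coefficients. Set $t=\tau R^{1-d}$ and $Y_\tau=\e^{-\ii tP(R\eta)}T_{-R\eta}V_tT_{-R\eta}^\dagger$. Differentiating $Y_\sigma W((\tau-\sigma)\omega)$ with the help of (\ref{schr}), we find on $\cS$
\begin{equation}
Y_\tau-W(\tau\omega)=\frac{\ii}{R}\int_0^\tau Y_\sigma\Op(r_R)W((\tau-\sigma)\omega)\,\d\sigma .
\end{equation}
For large $R$ we have $t\in I$, and we can define
\begin{equation}
\ell(x)=\e^{\ii t(X-P(R\eta))}\,\delta(\mu+R\eta)/\tilde\Xi(t).
\label{l2}
\end{equation}
Then $\int\ell w_A\,\d x=\tr AY_\tau$. Moving $W$ through $\Op(r_R)$ only translates the polynomial, so for Schwartz $A$
\begin{equation}
\Big|\int\ell\,w_A\,\d x-\chi_A(\tau\omega)\Big|\le\frac{c(\eta,\tau)}{R}\,\|A\|_* ,
\label{err2}
\end{equation}
with the continuous norm
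\begin{equation}
\|A\|_*=\int(1+|z|)^d|f_A|\,\d z+\sum_{|\alpha|\le d}\|\Op(z^\alpha)A\|_1 .
\end{equation}
Classically, (\ref{err2}) follows directly from (\ref{taylor}). If $\tau\omega$ were outside $\Sigma$, some Schwartz $A$ would have $w_A=0$ and $\chi_A(\tau\omega)\neq0$, contradicting (\ref{err2}). Hence, for every window,
\begin{equation}
\R\,\nabla P_d(\eta)\subset\Sigma\qquad\text{for all }\eta\in\R^{2n}.
\label{lines}
\end{equation}

\section{Thick tomography of one mode}

Let now $n=1$ and $\xi=(k,s)$. Rotations of the phase plane are implemented by unitaries that preserve $\cS$ and the Weyl calculus, so they do not affect completeness.

\medskip\noindent
\textbf{Result 2.} \emph{The following holds for both the classical and the quantum tomogram.}

(a) \emph{If a rotation brings $P$ to the form $b(q)$, the scheme is not complete for any window.}

(b) \emph{If a rotation brings $P$ to the form $ap+b(q)$, with a constant $a\neq0$ and $\deg b\ge2$, the scheme is complete if and only if $\tilde\Xi$ vanishes on no open interval.}

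(c) \emph{For every other real polynomial, the scheme is complete for every window.}

\emph{In particular, the ideal tomogram is complete if and only if $P$ is not a polynomial in a single quadrature.}
\medskip

We use a parameter $\hbar$, equal to $0$ in the classical case and to $1$ in the quantum case.

For $P=ap+b(q)$ the propagator is
\[
(V_t\psi)(y)=\e^{\ii\int_0^tb(y+a\tau)\d\tau}\,\psi(y+at).
\]
Thus in both cases
\begin{equation}
v_t=\e^{\ii atp+\ii\Phi_t(q)},\quad\Phi_t(q)=\int_{-t/2}^{t/2}b(q+\hbar a\tau)\,\d\tau ,
\end{equation}
and $F_t=u_t(k)\,\delta(s-at)$. If $a=0$, then $\Sigma$ lies in the line $s=0$, which gives (a).

In case (b) and for $t\neq0$, the nonzero distribution $u_t$ solves $\Phi_t'(\ii\partial_k)u_t=ku_t$. This ordinary differential equation has order $\deg b-1\ge1$ and a constant leading coefficient. Hence $u_t$ is analytic and has support $\R$. It follows that $\Sigma=\R\times\overline{aI}$, which gives (b).

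In case (c) we have $d\ge2$, and $P_d$ vanishes on finitely many real lines through the origin. Suppose first that their number is not one. Take a vector $e$ with $P_d(e)\neq0$ and a vector $e'$ independent of it. The real roots of the polynomial $g(\lambda)=P_d(e'+\lambda e)$, which has degree $d$, correspond to those lines.

If there are no roots, $|g|$ has a positive minimum. If there are at least two, Rolle's theorem applies between consecutive ones. Either way, $g'(\lambda)=0\neq g(\lambda)$ for some $\lambda$. At $\eta=e'+\lambda e$ this means
\begin{equation}
e\cdot\nabla P_d(\eta)=0,\qquad\eta\cdot\nabla P_d(\eta)=d\,P_d(\eta)\neq0 .
\end{equation}
By (\ref{lines}), the line orthogonal to $e$ lies in $\Sigma$. Only finitely many directions of $e$ were excluded and $\Sigma$ is closed, so $\Sigma=\R^2$.

There remains the case of exactly one line. Here (\ref{lines}) is not enough: for $q^3+p^3$ it gives only the quadrants $ks\ge0$. We use Holmgren's theorem \cite[Thm.~8.6.5]{Horm}. It states that a distribution solving a linear partial differential equation with analytic coefficients, and vanishing on one side of a noncharacteristic $C^1$ hypersurface near a point of it, vanishes near that point. John's method of deforming the hypersurface \cite{John} gives the following consequence.

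\emph{Let a distribution $u$ solve such an equation on $\Omega\times\Delta'$, where $\Omega\subset\R^m$ is open and $\Delta'$ is an open interval. Assume that every covector with nonzero last component is noncharacteristic. If $u=0$ on $\Omega\times\Delta$ for a nonempty open interval $\Delta\subset\Delta'$, then $u=0$ on $\Omega\times\Delta'$.}

Indeed, suppose that $(\mathbf y_1,r_1)\in\supp u$, and take $r_0\in\Delta$, say with $r_0<r_1$. For small $\rho>0$ consider the caps
\begin{equation}
r=r_0+\lambda\big(\rho^2-|\mathbf y-\mathbf y_1|^2\big),\qquad|\mathbf y-\mathbf y_1|\le\rho ,
\end{equation}
with $0\le\lambda\le(r_1-r_0)/\rho^2$. By compactness, there is a least $\lambda$ for which the cap meets $\supp u$. It is positive and the contact is not on the rim, because $u=0$ near $r=r_0$. The cap is noncharacteristic and $u$ vanishes just below it, which contradicts Holmgren's theorem. We refer to this as the continuation property.

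Rotate the plane so that $P_d$ vanishes only on $q=0$, and assume that $\Sigma\neq\R^2$. Then $F(t,k,s)=F_t(k,s)$ vanishes for $|t|<t_0$, $k$ in an open interval, and $s$ in a bounded open interval $\Delta$.

The adjoint of (\ref{schr}) is $-\ii\partial_tV_t=\Op(P)V_t$, in the sense of distributions. In terms of $F$, this equation and its classical counterpart $-\ii\partial_tv_t=Pv_t$ read
\begin{equation}
-\ii\partial_tF=P\Big(\ii\partial_k-\frac{\hbar s}{2},\ \ii\partial_s+\frac{\hbar k}{2}\Big)F ,
\label{pde1}
\end{equation}
with symmetric ordering. Since $d\ge2$, the principal part is $P_d(\ii\partial_k,\ii\partial_s)$. Every covector with nonzero $k$ component is therefore noncharacteristic. The continuation property in the variable $k$ shows that $F=0$ for $|t|<t_0$, $s\in\Delta$ and \emph{all} $k$.

We may now take the Fourier transform in $k$ and set
\begin{equation}
G(t,y,s)=\int F_t(k,s)\,\e^{\ii k(y-\hbar s/2)}\,\d k .
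\end{equation}
For $\hbar=1$ this is $\langle y-s|V_t|y\rangle$. It satisfies
\begin{align}
&-\ii\partial_tG=P(y-\hbar s,\ii\partial_s)\,G,\quad G|_{t=0}=\delta(s),
\label{pde2}\\
&G=0\quad\text{for }|t|<t_0,\ s\in\Delta,\ y\in\R .
\label{gap}
\end{align}
Let $m$ be the degree of $P$ in $p$, and $a(q)$ the coefficient of $p^m$. We have $m\ge1$, since we are not in case (a). Choose a bounded open interval $\Delta'$ containing $\Delta$ and $0$, and choose $y_0$ such that $a(y-\hbar s)\neq0$ for $y>y_0$ and $s\in\Delta'$.

If $m\ge2$, the principal part of (\ref{pde2}) is $a(y-\hbar s)(\ii\partial_s)^m$. The continuation property in the variable $s$ gives $G=0$ for $|t|<t_0$, $y>y_0$ and $s\in\Delta'$. As $G$ is continuous in $t$, this contradicts $G|_{t=0}=\delta(s)$.

If $m=1$, then $a$ is not constant, since we are not in case (a) or (b). Equation (\ref{pde2}) is now a transport equation,
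\begin{equation}
\big(\partial_t+a(y-\hbar s)\,\partial_s\big)G=c(y,s)\,G ,
\end{equation}
with a polynomial $c$. In coordinates that straighten the vector field, and after an integrating factor, $G$ is constant along the flow. Its support is therefore a union of integral curves. It contains every point $(0,y,0)$, by the initial condition. For $y>y_0$, the curve through that point reaches a given $s_0\in\Delta$ at time
\begin{equation}
t=\int_0^{s_0}\frac{\d s}{a(y-\hbar s)} ,
\end{equation}
which tends to zero as $y\to\infty$. This contradicts (\ref{gap}), and Result 2 is proved.

Case (c) includes the Kerr oscillator, all higher-order squeezing Hamiltonians, and $p^2+V(q)$ for every polynomial $V$ of degree at least two, confining or not. The nonlinear quadratures $p+\gamma q^m$, with $m\ge2$ and $\gamma\neq0$, belong to case (b). Classically, Result 2 says that the translates of the sets $\{P\le X\}$ determine every finite measure on the plane, unless $P$ is a polynomial in one linear form.

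\section{Multimode tomography}

Call $P_d$ nonsingular if $\nabla P_d(\eta)\neq0$ for all real $\eta\neq0$. This holds for an open dense set of leading forms. It holds in particular for nondegenerate quadratic forms and for definite forms, such as the interaction of the Bose--Hubbard model.

\medskip\noindent
\textbf{Result 3.} \emph{Let $n$ be arbitrary, $d\ge2$ and $P_d$ nonsingular. The classical scheme is complete for every window. If $d$ is even, so is the quantum scheme.}
\medskip

For even $d$, the map $\nabla P_d/|\nabla P_d|$ of the unit sphere to itself is odd. By Borsuk's theorem it has odd degree \cite[Prop.~2B.6]{Hatcher}, so it is onto. Then (\ref{lines}) gives $\Sigma=\R^{2n}$.

In the classical case, with any $d\ge2$, one has $t(\partial_aP)(\ii\partial_\xi)F_t=\xi_aF_t$. Apply $(\partial_aP_d)(\ii\partial_\xi)$ and sum over $a$. For $t\neq0$ this gives an elliptic equation with analytic coefficients, whose principal symbol is $t|\nabla P_d|^2$. Hence $F_t$ is analytic. Being nonzero, it has full support.

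Result 2 might suggest that the only obstruction for the ideal window is invariance of $P$ along some direction. This already fails for two modes. Consider
\begin{equation}
\Lambda_c=p_1+(q_1^2+c)\,p_2+q_2^2,\qquad c\in\R .
\end{equation}
Its four partial derivatives are linearly independent, so it has no such invariance. Its propagator is
\begin{equation}
(\e^{\ii t\Lambda_c}\psi)(y)=\e^{\ii\int_0^ty_2(\tau)^2\d\tau}\,\psi(y(t)),
\end{equation}
where $\dot y_1=1$, $\dot y_2=y_1^2+c$ and $y(0)=y$. The flow is polynomial and area preserving, so this unitary group preserves $\cS$. In the variables $q=(y+y(t))/2$ and $s=y(t)-y$, its integral kernel is
\begin{equation}
\e^{\ii(tq_2^2+\alpha_1q_2+\alpha_0)}\,\delta(s_1-t)\,\delta\Big(s_2-t\Big(q_1^2+\frac{t^2}{12}+c\Big)\Big),
\end{equation}
with real polynomials $\alpha_0,\alpha_1$ in $q_1$ and $t$. We obtain $F[\e^{\ii t\Lambda_c}]$ by a Fourier transform in $q$.

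Let $t\neq0$. Where $u^2=s_2/t-t^2/12-c$ is positive, the transform has the form
\begin{equation}
\delta(s_1-t)\big(g_+\e^{-\ii k_1u}+g_-\e^{\ii k_1u}\big).
\end{equation}
The smooth functions $g_\pm(k_2,s_2)$ come from Fresnel integrals and never vanish, so the bracket vanishes on no interval of $k_1$. Therefore
\begin{equation}
\supp F[\e^{\ii t\Lambda_c}]=\Big\{s_1=t,\ \frac{s_2}{t}\ge\frac{t^2}{12}+c\Big\}.
\label{supp}
\end{equation}
For $c\ge0$, the set $\Sigma$ misses the region $s_1s_2<0$, and the scheme is not complete.

Completeness thus depends on inequalities, and these can encode arithmetic. Diophantine equations were written in terms of number operators by Kieu \cite{Kieu}, and self-adjointness of multimode polynomials is known to be undecidable \cite{Chabaud}. For tomography we obtain the following.

\medskip\noindent
\textbf{Result 4.} \emph{No algorithm decides whether the ideal quantum tomogram of a twelve-mode polynomial with rational coefficients is complete, even when $\Op(P)$ is known to be essentially self-adjoint.}
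\medskip

By Matiyasevich's theorem in the form given in \cite{Jones}, no algorithm decides whether an integer polynomial $Q$ in nine variables has a zero in natural numbers. Add ten modes with number operators $N_0,\dots,N_9$, and set
\begin{align}
c(N)&=\big(2Q(N_1,\dots,N_9)^2-1\big)N_0,\\
H_Q&=\Lambda_{c(N)}^2+N_0+\dots+N_9 .
\end{align}
The Weyl symbol of $H_Q$ is a real polynomial with rational coefficients, computable from $Q$. The operator is the direct sum of $\Lambda_{c(\nu)}^2+|\nu|$ over $\nu\in\mathbb N^{10}$, where $|\nu|=\sum_i\nu_i$. Since $\Lambda_c$ and its unitary group preserve $\cS$, all powers of $\Lambda_c$ are essentially self-adjoint there \cite{Chernoff}. Hence so is $H_Q$. We show that its tomogram is complete exactly when $Q$ has a zero.

We use one observation. If $F[\e^{\ii tH}]$ vanishes on an open set $\Omega$ for all $t$, then so does $F[g(H)]$ for every bounded Borel function $g$. The reason is that, for $\chi_A\in C_c^\infty(\Omega)$, the measure $\tr A\,\delta(X-H)$ has zero Fourier transform.

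If $Q$ has no zero, then $c(\nu)\ge0$ for all $\nu$. The operator $\e^{\ii tH_Q}$ is a strongly convergent sum of terms $g_\nu(\Lambda_{c(\nu)})\otimes|\nu\rangle\langle\nu|$. By (\ref{supp}) and the observation, their transforms all vanish for $s_1s_2<0$. The scheme is not complete.

If $Q$ has a zero, $c(\nu)$ takes arbitrarily large negative values. Suppose that $\Sigma$ misses a nonempty open set $\Omega\times\Omega'\subset\R^4\times\R^{20}$. For bounded $g$ of compact support, the sum
\begin{equation}
F[g(H_Q)]=\sum_\nu F\big[g(\Lambda_{c(\nu)}^2+|\nu|)\big]\otimes F\big[|\nu\rangle\langle\nu|\big]
\end{equation}
is finite and vanishes on $\Omega\times\Omega'$. The second factors are products of Laguerre functions. They are analytic and linearly independent, hence independent on $\Omega'$. So each first factor vanishes on $\Omega$.

Take for $g$ the function $\cos(t\sqrt{X-|\nu|})$ restricted to $|\nu|\le X\le L$, and let $L\to\infty$. It follows that $F[\cos t\Lambda_{c(\nu)}]$ vanishes on $\Omega$ for all $t$ and $\nu$. Now choose a point of $\Omega$ with $s_1\neq0$, put $t=s_1$, and choose $\nu$ with $c(\nu)<s_2/t-t^2/12$. By (\ref{supp}), this point lies in the support of $F[\e^{\ii t\Lambda_{c(\nu)}}]$ but not in that of $F[\e^{-\ii t\Lambda_{c(\nu)}}]$. This contradiction proves Result 4.

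\section{Star-product kernels in the classical and quantum pictures}

For a complete scheme, the rule $w_A\star w_{A'}=w_{AA'}$ defines an associative product on the tomograms of Schwartz operators. We now express it through a kernel.

For every $\xi\in\R^{2n}$ and $\epsilon>0$ there is a function $\ell_{\xi,\epsilon}$ of the form (\ref{l1}) such that
\begin{equation}
\Big|\int\ell_{\xi,\epsilon}\,w_A\,\d x-\chi_A(\xi)\Big|\le\epsilon\|A\|_*
\label{err3}
\end{equation}
for all Schwartz $A$. This follows from (\ref{err1}), from the density of $\bigcup_{t\in I}\supp F_t$, and from the bound $|\nabla\chi_A|\le\|A\|_*$.

When the lines (\ref{lines}) have dense union, we can use (\ref{l2}) instead. That expression involves only $P$ and $\Xi$, and requires no knowledge of the spectrum or of the propagator. It covers all nonsingular leading forms of even degree and, for one mode, all leading forms whose number of real zero lines is not one.

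Fix $\theta\in C_c^\infty((-\pi,\pi)^{2n})$ equal to $1$ near the origin. For $0<h<1$ and $j\in\mathbb Z^{2n}$, let $E_j$ be the operator with Wigner function
\begin{equation}
e_j(z)=\Big(\frac{h}{2\pi}\Big)^{2n}\theta(hz)\,\e^{-\ii hj\cdot z},
\end{equation}
and let $\ell_j=\ell_{\xi,\epsilon}$ with $\xi=hj$ and $\epsilon=\e^{-1/h}$. The quantizer and the kernel are the finite sums
\begin{align}
D_h(x)&=\sum_{|j|\le h^{-2}}\ell_j(x)\,E_j ,
\label{quantizer}\\
K_h(x_1,x_2,x_3)&=\sum_{|j|,|l|\le h^{-2}}\ell_j(x_1)\,\ell_l(x_2)\,w_{E_jE_l}(x_3).
\label{kernel}
\end{align}
In the quantum picture, $K_h=\tr D_h(x_1)D_h(x_2)U(x_3)$. In the Weyl picture, (\ref{kernel}) is the Groenewold-kernel formula of \cite{source}, with $\sum_j\ell_j(x)e_j(z)$ supplying the inverse transform. For the commutative classical product, one replaces $E_jE_l$ by the function $e_je_l$.

\medskip\noindent
\textbf{Result 5.} \emph{For every complete scheme and all Schwartz operators $A,A'$,}
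\begin{align}
A&=\lim_{h\to0}\int w_A(x)\,D_h(x)\,\d x ,
\label{rec}\\
(w_A\star w_{A'})(x)&=\lim_{h\to0}\int K_h(x_1,x_2,x)\nonumber\\
&\qquad\times w_A(x_1)\,w_{A'}(x_2)\,\d x_1\d x_2 .
\label{star}
\end{align}
\emph{The first limit holds in the Schwartz topology. The second holds in total variation in $X$, uniformly in $\mu$. An incomplete scheme has no quantizer.}
\medskip

The last assertion holds because an incomplete scheme annihilates a nonzero Schwartz operator. For (\ref{rec}), Poisson summation gives
\begin{equation}
\sum_{j\in\mathbb Z^{2n}}\chi_A(hj)\,e_j(z)=\theta(hz)\sum_{l\in\mathbb Z^{2n}}f_A\Big(z+\frac{2\pi l}{h}\Big).
\label{poisson}
\end{equation}
The term $l=0$ tends to $f_A$ in $\cS$. On the support of $\theta(hz)$ we have $|z|_\infty\le\pi/h$ and $|z+2\pi l/h|_\infty\ge\pi|l|_\infty/h$. Hence the other terms add up to less than any power of $h$, in every Schwartz seminorm.

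Each seminorm of $e_j$ is bounded by a polynomial in $1/h$ and $|hj|$. Since $\chi_A$ decreases rapidly, the terms with $|j|>h^{-2}$ on the left of (\ref{poisson}) are also negligible. In the remaining terms we replace $\chi_A(hj)$ by $\int\ell_jw_A\,\d x$. By (\ref{err3}), the total error is at most $\e^{-1/h}\|A\|_*$ times a polynomial in $1/h$. This proves (\ref{rec}).

Let $A_h$ denote the integral in (\ref{rec}). The integral in (\ref{star}) equals $w_{A_hA'_h}(x)$, and $A_hA'_h\to AA'$ in the Schwartz topology. The total variation of a tomogram is bounded by the trace norm in the quantum picture, and by the $L^1$ norm of $f_A$ in the other two. This proves (\ref{star}).

As an example where no limit is needed, take the quantum picture with $P=\frac12z\cdot Bz$, for any invertible symmetric $B$ and any $n$. Choose $t\in I$ such that $C=1-\e^{-tJB}$ is invertible, as it is for all small $t\neq0$. Write $H_\mu=T_\mu HT_\mu^\dagger$. From $T_aT_b=\e^{-\ii a\cdot Jb/2}T_{a+b}$ and $V_tT_\mu V_t^\dagger=T_{(1-C)\mu}$ we get
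\begin{equation}
\e^{\ii tH_\mu}=\e^{\ii\gamma(\mu)}\,T_{C\mu}V_t,\qquad\gamma(\mu)=-\tfrac12\mu\cdot JC\mu .
\label{meta}
\end{equation}
Apply the expansion $M=(2\pi)^{-n}\int\tr(MT_a)T_a^\dagger\,\d a$ to $M=V_tA$, and substitute $a=C\mu$. This yields the exact quantizer
\begin{equation}
D^{(t)}(x)=\frac{|\det C|}{(2\pi)^n\,\tilde\Xi(t)}\;\e^{\ii t(X-H_\mu)} .
\end{equation}
Its constant involves $\det C$. The factor $\det B$ of \cite{qmaps} is the one that belongs to the Weyl picture.

The operator $D^{(-t)}$ is also a quantizer, with the same determinant up to sign. If we use it for the first factor, the propagators in (\ref{meta}) cancel. With $\zeta=C(\mu_1-\mu_2)$ we obtain, as a distribution,
\begin{align}
K(x_1,x_2,x_3)&=\frac{(\det C)^2}{(2\pi)^{2n}|\tilde\Xi(t)|^2}\;\e^{\ii t(X_2-X_1)+\ii\Gamma}\nonumber\\
&\quad\times\tr\big[T_\zeta\,\Xi(X_3-H)\big],
\end{align}
where
\begin{equation}
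\Gamma=\gamma(\mu_1)-\gamma(\mu_2)+\tfrac12C\mu_1\cdot JC\mu_2+\mu_3\cdot J\zeta .
\end{equation}
For the harmonic oscillator, which is the case of photon-number tomography, the trace equals
\begin{equation}
\e^{-|\zeta|^2/4}\sum_{m\ge0}\Xi\big(X_3-m-\tfrac12\big)\,L_m\big(|\zeta|^2/2\big),
\end{equation}
with $L_m$ the Laguerre polynomials. This is the counterpart, for true probability distributions, of the circle kernel of \cite{source}.

\section{Conclusions}

We have extended the star-product scheme of generalized tomography from quadrics to polynomial Hamiltonians of arbitrary degree. For one mode the classification is complete, and it is the same in the classical, Weyl and quantum pictures. Functions of a single quadrature never determine the state. The nonlinear quadratures $ap+b(q)$ determine it precisely when the Fourier transform of the window has no interval of zeros. All other polynomials determine it for every window. For several modes, generic Hamiltonians of even degree are complete, while the general quantum question is undecidable. Every complete scheme has the quantizer (\ref{quantizer}) and the kernel (\ref{kernel}).

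For general polynomials these formulas are limits of finite sums, and we have not estimated their sensitivity to noise. It also remains open whether the quantum statement of Result 3 extends to odd degree when $n\ge2$.

\end{document}
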